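# Coherence and the word problem for n-fold intermutation with arbitrary units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Došen and Petrić proved coherence for two monoidal structures related by a non-invertible interchange. In the presence of units they assume that two unit comparison maps are invertible, and they restrict the formulas. We treat any number of products, any subset of which may be symmetric, with no invertibility assumption. We compute every hom-set of the free category by a finite recursion, so it is decidable whether a formal diagram commutes. We also extend their coherence theorems from two products to any number, and we decide the diagrams excluded by their restriction.

## 1. Definitions and results

### 1.1 The categories

Fix $n\ge1$ and $\Sigma\subseteq\{1,\dots,n\}$. An *$(n,\Sigma)$-category* has monoidal structures $(\otimes_i,I_i)$ for $1\le i\le n$, symmetric for $i\in\Sigma$. For $i<k$ it has natural maps

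$$\zeta_{ik}:(A\otimes_kB)\otimes_i(C\otimes_kD)\to(A\otimes_iC)\otimes_k(B\otimes_iD),$$
$$\delta_{ik}:I_i\to I_i\otimes_kI_i,\qquad \mu_{ik}:I_k\otimes_iI_k\to I_k,\qquad \kappa_{ik}:I_i\to I_k .$$

The *structure maps* are these maps, the symmetries, and the associators and unitors with their inverses. For every $i$ we require:

- **(M1)** For $k>i$, the functors $(\otimes_k,\zeta_{ik},\delta_{ik})$ and $(I_k,\mu_{ik},\kappa_{ik})$ are lax $\otimes_i$-monoidal, and symmetric if $i\in\Sigma$.
- **(M2)** Every structure map whose indices all exceed $i$ is a $\otimes_i$-monoidal transformation.

For $\Sigma=\emptyset$ these are the $n$-monoidal categories of Aguiar and Mahajan [AM], called *duoidal* when $n=2$.

Let $\mathcal F$ be the free $(n,\Sigma)$-category on a countable set of letters. Its objects are formulas. Its arrows are composites of *steps*, modulo the axioms, where a step is one structure map tensored with identities. Every assignment of objects of an $(n,\Sigma)$-category to the letters extends uniquely to a functor on $\mathcal F$ that preserves the structure strictly.

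We use three related categories.

- $\mathcal U$ is the free category obtained by omitting the units and all maps and axioms that mention them.
- $\mathcal F_\mu$ is obtained from $\mathcal F$ by inverting all $\mu$-steps.
- $\mathcal D$ is obtained from $\mathcal F$ by inverting all $\mu$-steps and $\delta$-steps.

The last two are the free $(n,\Sigma)$-categories in which the indicated maps are invertible. For $n=2$ and $\Sigma=\emptyset$, the categories $\mathcal U,\mathcal D$ are $\mathbf{AC^k},\mathbf{AC^k_{\top,\bot}}$ of [DP]. For $\Sigma=\{1,2\}$ they are $\mathbf{SC^k},\mathbf{SC^k_{\top,\bot}}$. The additional equations $(c^k\kappa)$ of [DP] hold in $\mathcal D$ by the first paragraph of §6.

Interpreting every product as disjoint union shows that each arrow of these categories induces a bijection between occurrences of letters. We call it the *linking* of the arrow. A formula is *linear* if no letter occurs twice.

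### 1.2 Previous results

- Balteanu, Fiedorowicz, Schwänzl and Vogt [BFSV, Theorem 3.6] prove coherence for linear formulas and all $n$ when the products share one strict unit. That assumption changes even the arrows between unit-free formulas. The duoidal categories of Shapiro and Spivak [SS] also have a shared unit.
- Došen and Petrić [DP] treat $n=2$. They show that $\mathcal U$ is a preorder for $\Sigma=\emptyset$, and a preorder on linear formulas for $\Sigma=\{1,2\}$. They extend this to $\mathcal D$ for letterless formulas and for *pure* formulas, which are isomorphic to unit-free ones. They leave $n>2$ open. Petrić and Trimble [PT] reprove the symmetric case.
- Straßburger [St] characterizes the existence of arrows in $\mathcal U$ for two symmetric products.
- For general $n$-monoidal categories, Čukić and Petrić [ČP] verify the particular diagrams needed for the bar construction, bypassing coherence. Cranch and Struth [CS, Conjecture 4.2.8] ask for a coherence theorem in Mac Lane's style. Román [Ro] observes that not all diagrams commute: there are two different arrows $I_1\otimes_2I_1\to I_1$.

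I know of no earlier description of the hom-sets of $\mathcal F$ or solution of its word problem, even for $n=2$.

### 1.3 New results

**Theorem A (all diagrams).** *For all $n$ and $\Sigma$, every hom-set of $\mathcal F$ is finite, and is computed by the recursion in Proposition 5 and Theorem 6. There is an algorithm that lists the arrows between two given formulas and decides equality of arrow terms. For $n=2$, finiteness and the algorithm also hold for $\mathcal D$, with no purity restriction.*

Let $a\ne d$ be letters of a linear unit-free formula $Z$. The smallest subformula containing both is a product of two halves. Let $c_Z(a,d)$ be the index of this product, and let $Z_{a|d}$ be the set of letters in the half containing $a$.

**Theorem B (coherence for all $n$).** *Let $X,Y$ be unit-free formulas.*

1. *The maps $\mathcal U(X,Y)\to\mathcal F(X,Y)\to\mathcal D(X,Y)$ are bijections, and an arrow $X\to Y$ is determined by its linking.*
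2. *If $\Sigma=\emptyset$, there is at most one arrow $X\to Y$, even when letters are repeated.*
3. *Suppose $X,Y$ are linear with the same letters. An arrow $X\to Y$ exists if and only if every ordered pair $a\neq d$ satisfies the following condition, where $i=c_X(a,d)$ and $k=c_Y(a,d)$.*

   **(C)** *We have $i\le k$. If $i=k\notin\Sigma$, then $a,d$ occur in the same order in $X$ and $Y$. If $i<k$, then $X_{a|d}\cap Y_{d|a}\neq\emptyset$.*

Theorem B allows arrows to pass through arbitrary formulas with units. Its assertion about $\mathcal F$ therefore goes beyond [DP] already for $n=2$.

Section 2 develops the letter-deletion idea of [DP, §14]. Theorem A is modelled on Whitman's theorem for free lattices and its analogues for products and coproducts [Jo, CoS]. Its proof uses gluing [LS] and Day convolution [Da].

### 1.4 Conventions

An *expression* $H$ is a formula in $q\ge0$ variables, each occurring once. Structure maps are transformations $\theta:H\to H'$ between expressions.

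Call $k$ *high for $i$* if $k>i$ or $k=i\in\Sigma$. Let $\delta_{ii},\mu_{ii}$ be the unit isomorphisms and let $\kappa_{ii}=1$. For $i\in\Sigma$, let $\zeta_{ii}$ be the middle-four isomorphism. An expression with only high indices is lax $\otimes_i$-monoidal. We write

$$h:H(A^1)\otimes_i\dots\otimes_iH(A^m)\to H(A^1\otimes_i\dots\otimes_iA^m)$$

for its constraints, where the $A^s$ are $q$-tuples, and $h_0$ for the case $m=0$.

The constraints of a symmetric monoidal category, and those of a symmetric lax monoidal functor, are monoidal transformations. Together with (M2) this gives:

- **(M3)** Every structure map whose indices are high for $i$ is $\otimes_i$-monoidal.

We use the standard correspondence between monoidal categories and multicategories [He]. A multimap $u$ is *universal* if precomposition with $u$, in any position of any list, is bijective. If every finite list is the source of a universal multimap, then a choice of nullary and binary ones makes the underlying category monoidal. Multifunctors and their natural transformations are then exactly lax monoidal functors and monoidal transformations. The same holds in the symmetric case.

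## 2. The unit-free category

Fix $i$ and colour each letter red or blue. For a linear unit-free formula $Z$, obtain $Z^r$ by deleting the blue letters and $Z^b$ by deleting the red ones. Empty factors are omitted throughout this section.

Call $Z$ *mixed* if both colours occur in it. Call it *separable* if every mixed subformula $A\otimes_kB$ satisfies:

- $k\ge i$;
- if $k>i$, then both $A$ and $B$ are mixed;
- if $k=i\notin\Sigma$, then $A^b$ or $B^r$ is empty.

For separable $Z$ define $s_Z:Z^r\otimes_iZ^b\to Z$ recursively. If $Z$ is not mixed, $s_Z=1$. If $Z=A\otimes_kB$ is mixed, $s_Z=(s_A\otimes_ks_B)\circ\xi$. Here $\xi=\zeta_{ik}$ for $k>i$. For $k=i$, the map $\xi$ is the canonical rearrangement of factors, which needs no symmetry if $i\notin\Sigma$.

**Lemma 1.** *If $\gamma:Z\to Z'$ is an arrow of $\mathcal U$ and $Z$ is separable, then $Z'$ is separable and*
$$\gamma\, s_Z=s_{Z'}(\gamma^r\otimes_i\gamma^b)$$
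*for some arrows $\gamma^r:Z^r\to Z'^r$ and $\gamma^b:Z^b\to Z'^b$ of $\mathcal U$.*

*Proof.* We may assume that $Z$ is mixed and $\gamma$ is a step. By naturality of $\xi$ and induction on the context, we may assume that $\gamma$ is a structure map. The main index of $Z$ is at least $i$, so there are three cases.

(a) *$\gamma:H(A)\to H'(A)$ has all indices greater than $i$.* Every entry of the tuple $A$ is mixed, so $Z'$ is separable. We have $s_Z=H(s_A)h$ and $s_{Z'}=H'(s_A)h$. The equation follows from naturality and (M2).

(b) *$\gamma$ is an associator, inverse associator or symmetry of $\otimes_i$.* For $i\notin\Sigma$, the condition on the products being rebracketed says that no factor with a blue letter precedes another factor with a red letter. This is independent of bracketing. For $i\in\Sigma$ there is no such condition. The equation follows from naturality and Mac Lane's coherence theorem.

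(c) *$\gamma=\zeta_{ik}$.* Put $H=\otimes_k$ and write $Z=H(P)\otimes_iH(Q)$. The two entries of $P$ carry the same set of colours, and so do those of $Q$. Hence $Z'$ is separable. Take $\gamma^r=\zeta_{ik}$ if both $P$ and $Q$ contain red, and $\gamma^r=1$ otherwise. Define $\gamma^b$ likewise.

By naturality, each side of the equation is $H(s_P\otimes_is_Q)$ composed with a map

$$H(P^r)\otimes_iH(Q^r)\otimes_iH(P^b)\otimes_iH(Q^b)\to H(P^r\otimes_iP^b\otimes_iQ^r\otimes_iQ^b).$$

One map rearranges the factors and then applies $h$. The other applies $h$ and then rearranges. They agree by (M1). ∎

**Proposition 2.** *Arrows of $\mathcal U$ are determined by their linkings, and Theorem B(3) holds in $\mathcal U$.*

*Proof.* By renaming occurrences along a composite of steps, we reduce the first claim to uniqueness of $f:X\to Y$ for linear $X$. We prove both claims by induction on $X$. The case of a letter is trivial.

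Let $X=X_1\otimes_iX_2$. Colour $X_1$ red and $X_2$ blue, so that $s_X=1$. If $f$ exists, Lemma 1 shows that $Y$ is separable and

$$f=s_Y(f^r\otimes_if^b),\qquad f^r:X_1\to Y^r,\quad f^b:X_2\to Y^b.\tag{1}$$

Uniqueness follows by induction. Moreover, $f$ exists exactly when $Y$ is separable and arrows $X_1\to Y^r$ and $X_2\to Y^b$ exist.

Every mixed subformula $A\otimes_kB$ of $Y$ has differently coloured letters $a\in A$ and $d\in B$. For such letters $c_X(a,d)=i$, and $X_{a|d}$ is the colour class of $a$. Thus (C) for all differently coloured pairs says exactly that $Y$ is separable.

For red pairs, $X_{a|d}$ consists of red letters, so (C) for $(X,Y)$ is (C) for $(X_1,Y^r)$. Blue pairs are analogous. This completes the induction. ∎

**Proposition 3.** *If $\Sigma=\emptyset$, then $\mathcal U$ is a preorder.*

*Proof.* We show that parallel arrows have the same linking, by induction on the number of products. With no products this is trivial.

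Define *faces* by $\partial^\pm x=x$ for letters, and

$$\partial^-(A\otimes_1B)=\partial^-A,\quad \partial^+(A\otimes_1B)=\partial^+B,\quad \partial^\pm(A\otimes_kB)=\partial^\pm A\otimes_k\partial^\pm B\ \ (k>1).$$

A face is the restriction of the formula to a set of occurrences, and we identify it with that set. Each occurrence of a subformula $A\otimes_1B$ defines a *wall* $(\partial^+A,\partial^-B)$. The first components of distinct walls are nonempty and disjoint. Every occurrence in $Z$ outside $\partial^-Z$ lies in the second component of a wall.

The linking $\sigma$ of an arrow $X\to Y$ has three properties.

1. *It restricts to the linkings of arrows $\partial^\pm X\to\partial^\pm Y$ that do not use index 1.* Indeed, a step involving index 1 induces identities on faces. Any other step induces an identity or a step of the same kind.
2. *For each wall $(K,L)$ of $X$, the pair $(\sigma K,\sigma L)$ is a componentwise union of walls of $Y$.* Indeed, a $\zeta_{1k}$-step divides one wall into two, and no other change of walls occurs.
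3. *For such a wall, $\sigma|L$ is the linking of an arrow $X|L\to Y|\sigma L$ that does not use index 1.* Indeed, if $L=\partial^-B$, iterating (1) gives an arrow $B\to Y|\sigma B$, and property 1 applies to it.

Let $\sigma,\tau$ be linkings of two arrows $X\to Y$. They agree on $\partial^-X$ by property 1 and induction. Suppose $a$ is the leftmost occurrence where they differ. Then $a\in L$ for a wall $(K,L)$, and $\sigma K=\tau K$ because $K$ lies to the left of $a$.

By property 2, $\sigma L$ is the union of the sets $L'$ over the walls $(K',L')$ of $Y$ with $K'\subseteq\sigma K$. Hence $\sigma L=\tau L$. Property 3 and induction give $\sigma|L=\tau|L$, a contradiction. ∎

## 3. Arrows out of a unit or a letter

In an $(n,\Sigma)$-category $\mathcal C$, put $E_j(Y)=\mathcal C(I_j,Y)$. Call $\mathcal C$ *$j$-split* if, for every $k\ge j$, the set $E_j(I_k)$ is a singleton and the maps

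$$E_j(A)\times E_j(B)\to E_j(A\otimes_kB),\qquad(e,e')\mapsto(e\otimes_ke')\delta_{jk}\tag{2}$$

are bijective. Elements $e_r\in E_j(Y_r)$ for all $r\ne s$ define an *insertion* $Y_s\to Y_1\otimes_j\dots\otimes_jY_m$.

Say that a functor $p:\mathcal G\to\mathcal C$ *has sums* if the following holds. For every $Y$ and every family $v_\alpha:pA_\alpha\to Y$, there is an object $S$ over $Y$ with lifts $A_\alpha\to S$ of the $v_\alpha$, called injections. For each $f:Y\to pB$, composition with the injections is a bijection from the lifts $S\to B$ of $f$ to the families of lifts $A_\alpha\to B$ of the $fv_\alpha$.

**Lemma 4.** *Let $\mathcal C$ be $j$-split and let $p:\mathcal G\to\mathcal C$ have sums. Suppose $\mathcal G$ carries the part of an $(n,\Sigma)$-structure with indices $>j$, strictly preserved by $p$. Then this extends to indices $\ge j$, still strictly preserved. The unit is the empty sum over $I_j$, and $A\otimes_jB$ is the sum of the family of insertions of $pA$ and $pB$.*

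*Proof.* Regard $(\mathcal C,\otimes_j)$ as a multicategory. Its nullary multimaps are the elements of $E_j$. Define a multimap $(A_1,\dots,A_m)\to B$ of $\mathcal G$ to consist of:

- a multimap $f:(pA_1,\dots,pA_m)\to pB$;
- for each $s$ and each $e\in\prod_{r\ne s}E_j(pA_r)$, a lift $f_{s,e}:A_s\to B$ of $f(e_1,\dots,-,\dots,e_m)$.

The composite $g\circ(f^1,\dots,f^l)$ has component $g_{a,e'}\circ f^a_{s,e|a}$ at a position $s$ in block $a$. Here $e|b$ is the part of $e$ in block $b$, and $e'_b=f^b(e|b)$. Associativity and the unit laws follow from those of $\mathcal C$ and $\mathcal G$. If $j\in\Sigma$, permutations act by reindexing. The unary multimaps are the arrows of $\mathcal G$.

Let $S$ be the sum of the insertions into $pA_1\otimes_j\dots\otimes_jpA_m$. The injections form a multimap $u:(A_1,\dots,A_m)\to S$. Consider a multimap out of a list containing $S$. Its components at $S$ correspond to components at the $A_s$, by the definition of sums. Its other components are merely reindexed, because $E_j(pS)\cong\prod_sE_j(pA_s)$. Thus $u$ is universal, and it lies over a universal multimap of $\mathcal C$.

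Let $H$ be an expression with indices $>j$. By splitness, every element of $E_j(H(Y^1,\dots,Y^q))$ is uniquely of the form $H\langle e\rangle=H(e^1,\dots,e^q)h_0$. Lift the multifunctor $H$ of $\mathcal C$ by

$$H(f^1,\dots,f^q)_{s,H\langle e\rangle}=H(f^1_{s,e^1},\dots,f^q_{s,e^q}).$$

This preserves identities and composition, since $H$ is a functor on $\mathcal G$ and a multifunctor on $\mathcal C$. It also respects permutations and substitution of expressions.

For a structure map $\theta:H\to H'$ with indices $>j$, (M2) gives $\theta H\langle e\rangle=H'\langle e\rangle$. Naturality of $\theta$ for multimaps therefore reduces, component by component, to its ordinary naturality in $\mathcal G$. This proves (M1) and (M2) for $j$. ∎

We record a consequence. Suppose $Y\mapsto\widehat Y$ is a strictly structure-preserving section of $p$. Then:

**(†)** *Each injection into $\widehat A\otimes_j\widehat B$ is the image of the corresponding insertion under the section.*

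Indeed, $e\in E_j(B)$ has a unique lift to a nullary multimap, so $(1\otimes_j\widehat e)\rho^{-1}=u\circ(1,e)=u_{1,e}$, where $\rho$ is the right unitor. The other side is the same.

**Proposition 5.** *Let $V=I_i$, or let $V$ be a letter and put $i=n+1$. For a letter $y$, the set $\mathcal F(V,y)$ is a singleton if $V=y$ and is empty otherwise. The set $\mathcal F(V,I_k)$ is a singleton if $k\ge i$ and is empty otherwise. The maps (2) and the insertions give natural bijections*

$$\mathcal F(V,A\otimes_kB)\cong\mathcal F(V,A)\times\mathcal F(V,B)\qquad(k\ge i),$$
$$\mathcal F(V,A\otimes_jB)\cong\mathcal F(V,A)\times E_j(B)\ \sqcup\ E_j(A)\times\mathcal F(V,B)\qquad(j<i).$$

*In particular, $\mathcal F$ is $j$-split for every $j$.*

*Proof.* Use induction on $i$, so that $\mathcal F$ is $j$-split for $j<i$. Let $\mathcal G$ be the comma category whose objects are triples $(Y,S,\pi)$, with $S$ a set and $\pi:S\to\mathcal F(V,Y)$. Its projection to $\mathcal F$ has sums, given by disjoint unions.

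For $k\ge i$, lift $\otimes_k$ using the cartesian product of sets and (2). Lift $I_k$ using the singleton $\{\kappa_{ik}\}$. Pair each structure map having indices $\ge i$ with the canonical bijection of cartesian products. These pairs are arrows of $\mathcal G$:

- by (M2), when all indices exceed $i$;
- by Mac Lane's theorem, for the constraints of $\otimes_i$;
- by the unit laws in (M1), for $\zeta_{ik},\delta_{ik},\mu_{ik},\kappa_{ik}$.

The axioms hold in both components. Lemma 4 now supplies the indices $i-1,\dots,1$.

Send a letter $y$ to $(y,\{1_y\})$ if $y=V$, and to $(y,\emptyset)$ otherwise. Freeness gives a section $Y\mapsto(Y,S_Y,\pi_Y)$. The sets $S_Y$ satisfy the stated recursion, so it suffices to show that each $\pi_Y$ is bijective.

There is an element $*\in S_V$ over $1_V$. Put $r(f)=S_f(*)$, so that $\pi r=1$. We show that $r$ is onto, by induction on $Y$. Letters and units are immediate. For $k\ge i$ we have $(r(e),r(e'))=r((e\otimes_ke')\delta_{ik})$. For $j<i$, every element comes from an injection, and (†) applies. ∎

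## 4. Arrows out of a product

Fix $i$. Write $\otimes,I$ for $\otimes_i,I_i$, and "high" for "high for $i$".

We define a finite directed graph $\Gamma_i(Y)$, the *cut diagram* of $Y$. Each vertex $c$ carries a pair of formulas $(c',c'')$ and an arrow $\pi_c:c'\otimes c''\to Y$. Each edge $c\to d$ carries a pair of arrows $c'\to d'$ and $c''\to d''$.

There are always two vertices $t=(I,Y)$ and $b=(Y,I)$, carrying the unitors. The rest is defined recursively. Below, $t_s,b_s$ are the distinguished vertices of $\Gamma_i(Y_s)$.

- **(Γ1)** If $Y$ is a letter, or $I_j$ with $j<i$, add nothing.
- **(Γ2)** If $Y=I_k$ with $k\ge i$, add a vertex $(I_k,I_k)$ carrying $\mu_{ik}$. Add edges to it from $t$ and $b$, labelled $(\kappa_{ik},1)$ and $(1,\kappa_{ik})$.
- **(Γ3)** If $Y=Y_1\otimes_jY_2$ with $j<i$, do the following for each $s\in\{1,2\}$ and each $e\in E_j(Y_{3-s})$. Let $v:Y_s\to Y$ be the insertion. Add a copy of $\Gamma_i(Y_s)$ with $\pi_c$ replaced by $v\pi_c$. Add edges $(1,v):t_s\to t$ and $(v,1):b_s\to b$.
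- **(Γ4)** If $Y=Y_1\otimes Y_2$ and $i\notin\Sigma$, add $\Gamma_i(Y_1)$ with pairs $(c',c''\otimes Y_2)$ and $\Gamma_i(Y_2)$ with pairs $(Y_1\otimes c',c'')$. Their arrows are tensored with identities and rebracketed. Add edges $t\to t_1$, $b_1\to t_2$ and $b\to b_2$, labelled by identities and unit isomorphisms.
- **(Γ5)** If $Y=Y_1\otimes_kY_2$ with $k$ high, add the product of $\Gamma_i(Y_1)$ and $\Gamma_i(Y_2)$, whose edges move one coordinate at a time. The vertex $(c,d)$ carries $(c'\otimes_kd',c''\otimes_kd'')$ and $(\pi_c\otimes_k\pi_d)\zeta_{ik}$. Edge labels are tensored with identities. Add edges $(\delta_{ik},1):t\to(t_1,t_2)$ and $(1,\delta_{ik}):b\to(b_1,b_2)$.

By Proposition 5, this diagram is finite and computable.

**Theorem 6 (cut formula).** *The maps $(f,g)\mapsto\pi_c(f\otimes_ig)$ induce a bijection, natural in $A$ and $B$,*

$$\operatorname*{colim}_{c\in\Gamma_i(Y)}\ \mathcal F(A,c')\times\mathcal F(B,c'')\ \cong\ \mathcal F(A\otimes_iB,Y).$$

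*Proof.* We suppress the associators and unitors of $\otimes$. Restriction in a presheaf on $\mathcal F\times\mathcal F$ is written $c\cdot(v,w)$.

**Step 1: the gluing category.** An object of $\mathcal G$ consists of:

- a formula $Y$ and a presheaf $P$ on $\mathcal F\times\mathcal F$;
- a natural map $\pi:P\to\mathcal F(-\otimes-,Y)$;
- elements $t\in P(I,Y)$ and $b\in P(Y,I)$ lying over the unitors.

An arrow $(Y,P)\to(Z,Q)$ is a pair $f:Y\to Z$, $\varphi:P\to Q$ with

$$\pi\varphi=f\pi,\qquad\varphi(t)=t\cdot(1,f),\qquad\varphi(b)=b\cdot(f,1).$$

The projection to $\mathcal F$ has sums. Given $v_\alpha:Y_\alpha\to Y$, take $\coprod P_\alpha$, freely adjoin $t$ and $b$, and impose $t_\alpha=t\cdot(1,v_\alpha)$ and $b_\alpha=b\cdot(v_\alpha,1)$.

**Step 2: high indices.** Let $H$ be an expression with high indices. Over $H(Y_1,\dots,Y_q)$ put the Day convolution of $P_1,\dots,P_q$. This presheaf has a generator $H[c]$ at $(H(A),H(B))$ for each tuple $c$ with $c_a\in P_a(A_a,B_a)$. Its relations are

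$$H[c\cdot(v,w)]=H[c]\cdot(Hv,Hw).$$

Set

$$\pi H[c]=H(\pi c)\,h,\qquad t=H[t]\cdot(h_0,1),\qquad b=H[b]\cdot(1,h_0).$$

The unit laws for $h$ show that this is an object of $\mathcal G$. The cases $H=\otimes_k$ and $H=I_k$ define the operations of $\mathcal G$. By the Fubini and co-Yoneda formulas, iterating them gives the presentation above for every $H$.

Lift a structure map $\theta:H\to H'$ by

$$H[c]\longmapsto H'[c]\cdot(\theta,\theta).\tag{3}$$

This respects the relations by naturality of $\theta$. By (M3) we have $h(\theta\otimes\theta)=\theta h$ and $\theta h_0=h_0$, so it is an arrow of $\mathcal G$. Formula (3) is stable under composition, tensoring and substitution. Hence every axiom involving only high indices passes from $\mathcal F$ to $\mathcal G$.

**Step 3: the index $i$, when $i\notin\Sigma$.** We make $\mathcal G$ a multicategory. Write $Y_{<s}=Y_1\otimes\dots\otimes Y_{s-1}$, and similarly for other ranges.

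A multimap from $(Y_s,P_s)_{1\le s\le m}$ to $(Z,Q)$ consists of $f:Y_1\otimes\dots\otimes Y_m\to Z$ and natural maps

$$\varphi_s:P_s(A,B)\to Q(Y_{<s}\otimes A,\ B\otimes Y_{>s}),\qquad\pi\varphi_s(c)=f(1\otimes\pi c\otimes1).$$

We require that there be *junction elements* $z_s\in Q(Y_{\le s},Y_{>s})$, for $0\le s\le m$, with

$$z_0=t\cdot(1,f),\quad z_m=b\cdot(f,1),\quad\varphi_s(t)=z_{s-1},\quad\varphi_s(b)=z_s.\tag{4}$$

The unary multimaps are the arrows of $\mathcal G$.

*Composition.* The composite of $(g,\psi)$ with $(f^a,\varphi^a)_{1\le a\le l}$ has, at position $s$ of block $a$, the component

$$c\longmapsto\psi_a(\varphi^a_sc)\cdot(f^{<a}\otimes1,\ 1\otimes f^{>a}).$$

Applying $\psi_a$ and this restriction to the junction elements of $\varphi^a$ gives those of block $a$. If $z_a$ are the junction elements of $\psi$, then the first and last ones of block $a$ are

$$z_{a-1}\cdot(f^{<a},f^{\ge a})\quad\text{and}\quad z_a\cdot(f^{\le a},f^{>a}).$$

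So consecutive blocks match, including empty blocks, and (4) holds. Associativity follows from naturality of the components, and the unit laws are immediate.

*Universal multimaps.* Over $Y_1\otimes\dots\otimes Y_m$ take the presheaf generated by $t$, $b$, elements $z_0,\dots,z_m$, and elements $\iota_s(c)$ for $c\in P_s(A,B)$. The relations are naturality of the $\iota_s$, and (4) with $f=1$ and $\varphi=\iota$. Put $\pi\iota_s(c)=1\otimes\pi c\otimes1$. Then $u=(1,\iota)$ is a multimap.

Consider a multimap out of a list containing this object. Its component at that position is specified by values on the generators, subject to the relations. These data are exactly $m$ components with matching junction elements. Thus $u$ is universal. For $m=0$, the presheaf is represented by $(I,I)$, with $t=b$.

*Axiom (M1).* Let $H$ have high indices, and let $(f,\varphi)$ be a $q$-tuple of $m$-ary multimaps. Define a multimap over $H(f)h$ by the components

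$$H[c]\longmapsto H[\varphi_sc]\cdot(h,h).\tag{5}$$

Here the two constraints are

$$H(Y_1)\otimes\dots\otimes H(Y_{s-1})\otimes H(A)\to H(Y_{<s}\otimes A),$$
$$H(B)\otimes H(Y_{s+1})\otimes\dots\otimes H(Y_m)\to H(B\otimes Y_{>s}).$$

Naturality of $h$ makes (5) well defined, and associativity of $h$ gives the condition on $\pi$. By the unit laws, (4) holds with junction elements $H[z_s]\cdot(h,h)$.

This construction preserves identities. For composition, both ways of computing send $H[c]$ to a restriction of $H[\psi_a\varphi^a_sc]$. In each coordinate, one restricting arrow combines all factors by $h$ and then applies the $f^b$, $b\ne a$, inside $H$. The other combines each block, applies the $H(f^b)$, and then combines the blocks. They agree by naturality and associativity of $h$.

So $H$ is a multifunctor. Formula (5) respects substitution of expressions, since the constraints of a composite functor are composites of constraints.

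*Axiom (M2).* Let $\theta:H\to H'$ have high indices. The two sides of its naturality equation for multimaps send $H[c]$ to restrictions of $H'[\varphi_sc]$. In each coordinate the restricting arrows are $\theta h$ and $h(\theta\otimes\dots\otimes\theta)$. These agree by (M2) in $\mathcal F$.

**Step 4: the section.** Proposition 5 and Lemma 4 supply the indices below $i$. Thus $\mathcal G$ is an $(n,\Sigma)$-category over $\mathcal F$. Send each letter to the empty sum over it. Freeness gives a section $Y\mapsto(Y,P_Y)$, $f\mapsto(f,P_f)$.

The presheaf $P_Y$ is the colimit of the representables in $\Gamma_i(Y)$. Indeed, (Γ1) and (Γ3) present the sums of Step 1, (Γ2) presents the remaining units, and (Γ4) presents the product of Step 3. Rule (Γ5) holds because Day convolution preserves colimits in each variable and takes representables to representables.

It remains to prove that $\pi:P_Y\to\mathcal F(-\otimes-,Y)$ is bijective.

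**Step 5: the inverse.** Define $\varepsilon_{A,B}\in P_{A\otimes B}(A,B)$ by

$$\varepsilon_{A,B}=\iota_1(b)=\iota_2(t)\quad(i\notin\Sigma),\qquad\varepsilon_{A,B}=\otimes[b,t]\quad(i\in\Sigma).$$

It lies over the identity, and $P_{v\otimes w}(\varepsilon)=\varepsilon\cdot(v,w)$. Hence $r(f)=P_f(\varepsilon_{A,B})$ is natural in $A,B,Y$, and $\pi r=1$. The image of $r$ is therefore a subpresheaf, and is preserved by every $P_g$. We show by induction on $Y$ that it contains all generators.

*The elements $t,b$.* They are the images under $r$ of the unitors $\lambda,\rho$. For $i\in\Sigma$ this follows from (3). For $i\notin\Sigma$ it follows from $P_\lambda\iota_2=1$ and $P_\rho\iota_1=1$, which hold by the definition of the unitors from universal multimaps.

*Main index below $i$.* The remaining generators come from injections. Apply (†) and the induction hypothesis.

*High main index.* For $H=\otimes_k$ or $H=I_k$, and tuples $A,B$, we have

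$$P_h(\varepsilon_{H(A),H(B)})=H[\varepsilon_{A,B}].\tag{6}$$

If $i\notin\Sigma$, compare the middle junction elements in the defining equation $h\circ u=H(u,\dots,u)$. If $i\in\Sigma$, formula (3) evaluates the left side as

$$H[\varepsilon_{A,B}]\cdot\bigl(h(1\otimes h_0),\,h(h_0\otimes1)\bigr),$$

and both restricting arrows are identities. Now (6) gives $H[r(f)]=r(H(f)h)$, so the induction hypothesis covers every generator $H[c]$.

*Main index $i\notin\Sigma$.* The presheaf $P_I$ is generated by $t$. For $Y=Y_1\otimes Y_2$ and $f:A\otimes B\to Y_1$ we have

$$\iota_1(r(f))=P_{f\otimes1}(\iota_1\varepsilon_{A,B}).$$

The elements $\varepsilon_{A,B\otimes Y_2}$ and $\iota_1\varepsilon_{A,B}$ are the junction elements $z_1$ of $u\circ(1,u)$ and $u\circ(u,1)$. The associator therefore carries the first to the second. So $\iota_1(r(f))$ is in the image of $r$. The argument for $\iota_2$ is the mirror image.

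Thus $r$ is onto, and $\pi$ is bijective. ∎

**Proof of Theorem A for $\mathcal F$.** By recursion on $X$, uniformly in $Y$, we compute a finite list containing exactly one term for each arrow $X\to Y$.

Such a list decides equality. Given a term, enumerate equational derivations until one identifies it with a member of the list. This search terminates, and the member is unique.

If $X$ is a letter or a unit, Proposition 5 gives the list by recursion on $Y$. If $X=A\otimes_iB$, the lists for the smaller sources $A$ and $B$ give every set and every edge map in the finite diagram of Theorem 6. Compute its colimit and choose one representative of each class. ∎

For example, $\Gamma_2(I_1)$ consists of two isolated vertices. So there are exactly two arrows $I_1\otimes_2I_1\to I_1$, which recovers Román's example.

## 5. Units add no arrows between unit-free formulas

Call a formula *clean* if no unit $I_k$ occurs inside a subformula $A\otimes_jB$ with $j<k$. Unit-free formulas are clean.

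**Lemma 7.** *If $Y$ is clean, then $\mathcal F(X,Y)\to\mathcal F_\mu(X,Y)$ is injective.*

*Proof.* It suffices to show that $\mathcal F(-,Y)$ inverts every $\mu$-step. This presheaf then descends to $\mathcal F_\mu$, and an arrow $X\to Y$ is recovered from its action on $1_Y$.

If $Y$ is clean and $E_k(Y)\ne\emptyset$, then $Y$ is letterless and all its indices are at least $k$. This follows by induction from Proposition 5. Indeed, if the main product had index below $k$, one factor would have nonempty $E_k$. That factor would contain a unit of index at least $k$, contradicting cleanness.

Consider $\mu_{jk}^*:E_k(Y)\to\mathcal F(I_k\otimes_jI_k,Y)$. If its target is empty, it is bijective. Otherwise $E_k(Y)\neq\emptyset$, because $\mu_{jk}$ has a section. Then all indices of $Y$ are at least $k$, and $E_k(Y)$ is a singleton. For cuts of index $j$, the presheaf $P_Y$ is a Day convolution of representables, represented by $(Y,Y)$. The target is thus $E_k(Y)^2$, also a singleton.

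Next, all formulas in the cut diagram of a clean formula are clean. Indeed, the only new units introduced in $\Gamma_i(Y)$ are copies of $I_i$, and (Γ4) and (Γ5) place them only under products of index at least $i$.

Suppose $w$ is inverted by $\mathcal F(-,Y)$ for every clean $Y$. By naturality in Theorem 6, so are $w\otimes_i1$ and $1\otimes_iw$. Induction on the context finishes the proof. ∎

Now let $\mathcal L$ be $\mathcal F_\mu$ or $\mathcal D$, and put $E'_j(Y)=\mathcal L(I_j,Y)$.

**Lemma 8.** *The map $E_j(Y)\to E'_j(Y)$ is onto. In particular, $E'_j(I_j)=\{1\}$, and the maps (2) are onto in $\mathcal L$.*

*Proof.* The map $E_j(\mu)$ is onto because $\mu$ has a section. By Proposition 5, the source and target of $E_j(\delta)$ are both empty or both singletons. The natural formulas of Proposition 5 then show, by induction on the context for all $j$ at once, that $E_j(w)$ is onto for every $\mu$-step or $\delta$-step $w$.

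Hence the image of $E_j$ in $E'_j$ is closed under all steps and all adjoined inverses. It contains the identity of $I_j$, so it is everything. ∎

Call a formula *bad* if it has a subformula $A\otimes_jB$ or $B\otimes_jA$ in which $A$ contains a letter and $E'_k(B)\ne\emptyset$ for some $k>j$.

**Lemma 9.** *There is no arrow of $\mathcal L$ from a bad formula to a unit-free formula.*

*Proof.* Take the four-element poset whose only strict inequalities are $\bot<\top$ and $m<\infty$. Extend the lattice operations on $\{\bot,\top\}$ as follows. The element $\infty$ is absorbing for both operations, $m\vee\top=\top\vee m=\infty$, and every remaining product involving $m$ equals $m$. These are monotone commutative monoid structures.

We have $(a\wedge b)\vee(c\wedge d)\le(a\vee c)\wedge(b\vee d)$. This is clear on $\{\bot,\top\}$. Otherwise both sides lie in $\{m,\infty\}$. The left side is $\infty$ only if some entry is $\infty$, or one of the pairs $(a,b),(c,d)$ is $(\top,\top)$ and the other contains $m$. In either case the right side is $\infty$.

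Let $j$ be the index witnessing badness. Interpret indices $\le j$ by $(\vee,\bot)$, indices $>j$ by $(\wedge,\top)$, and letters by $m$. This is an $(n,\Sigma)$-category with $\delta$ and $\mu$ invertible. The bad formula has value $\infty$, while every unit-free formula has value $m$. ∎

**Lemma 10.** *For unit-free $X,Y$, the map $\mathcal U(X,Y)\to\mathcal L(X,Y)$ is onto.*

*Proof.* Write $f*_jg$ for $f\otimes_jg$, with a source factor $I_j$ removed by a unitor if one is present. Define sets $N(Z)$ of arrows of $\mathcal L$ with unit-free source and target $Z$. They are the least sets such that:

- $1_x\in N(x)$ for each letter $x$;
- $N(Z)$ is closed under precomposition with arrows from $\mathcal U$;
- $f*_jg\in N(A\otimes_jB)$ whenever $f\in N(A)\cup E'_j(A)$ and $g\in N(B)\cup E'_j(B)$, not both in $E'_j$.

For unit-free $Z$, the set $N(Z)$ consists exactly of the arrows into $Z$ that come from $\mathcal U$. For letterless $Z$ it is empty.

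We claim that $\gamma N(Z)\subseteq N(Z')$ whenever $\gamma:Z\to Z'$ is a step or an adjoined inverse and $Z'$ is not bad. Induction on the context reduces this to steps with empty context. Precompositions with arrows of $\mathcal U$ can be moved outside all products, so we ignore them.

For $\delta,\mu,\kappa$ and the adjoined inverses, $N(Z)$ is empty. For a constraint of $\otimes_j$, Lemma 8 decomposes a member of $N(Z)$ into a $*_j$-product of arrows into the arguments of that constraint. Naturality and Mac Lane's theorem then give the claim.

It remains to treat $\zeta_{jk}$ on $Z=(A\otimes_kB)\otimes_j(C\otimes_kD)$. Take $v*_jw\in N(Z)$.

Suppose first that $w\in E'_j$. Write $w=(e\otimes_ke')\delta_{jk}$ and $v=f*_kg$. The unit law in (M1) gives

$$\zeta_{jk}(v*_jw)=(f*_je)*_k(g*_je')\in N(Z').$$

The case $v\in E'_j$ is the same.

Otherwise $v=f*_kg$ and $w=f'*_kg'$, with each of $f,g,f',g'$ in $N$ or in $E'_k$. If all four are in $N$, naturality of $\zeta_{jk}$ gives the claim.

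If not, say $g\in E'_k(B)$; the other three positions are analogous. Since $Z'$ is not bad, $D$ is letterless, so $g'\in E'_k(D)$. Then $f,f'$ are in $N$. The unitor of $\otimes_k$ is $\otimes_j$-monoidal, which gives

$$\zeta_{jk}(v*_jw)=(f\otimes_jf')*_k\bigl((g\otimes_jg')\mu_{jk}^{-1}\bigr)\in N(Z').$$

This proves the claim. By Lemma 9, no formula on a path from $X$ to $Y$ is bad. Apply the claim along the path, starting with $1_X\in N(X)$. ∎

**Proof of Theorem B.** The composite $\mathcal U(X,Y)\to\mathcal F(X,Y)\to\mathcal F_\mu(X,Y)$ is onto by Lemma 10. Its second map is injective by Lemma 7, so its first map is onto.

The map $\mathcal U(X,Y)\to\mathcal D(X,Y)$ is onto by Lemma 10. It is injective by Proposition 2, since linkings are defined in $\mathcal D$. Thus both maps in part 1 are bijections. The remaining assertions are Propositions 2 and 3. ∎

## 6. The categories of Došen and Petrić without purity

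Let $n=2$, and write $\vee,\bot,\wedge,\top$ for $\otimes_1,I_1,\otimes_2,I_2$. Every letterless formula is isomorphic in $\mathcal D$ to $\bot$ or $\top$. By Proposition 5 and Lemma 8, the letterless part of $\mathcal D$ is therefore equivalent to the lattice $\{\bot<\top\}$. This determines all arrows out of units, and shows that $\mathcal D$ is 1-split and 2-split.

**Proof of Theorem A for $\mathcal D$.** We repeat §§3–4 over $\mathcal D$. To use freeness, we must ensure that $\delta$ and $\mu$ are invertible in the gluing categories.

For Proposition 5 with $V$ a letter this is automatic, since the sets over letterless formulas are empty.

For Theorem 6, call an object of $\mathcal G$ *exact* if $\pi$ is bijective. Let $\mathcal G'$ be the full subcategory of objects that are exact or whose formula contains a letter. Arrows into exact objects lift uniquely from $\mathcal D$. Hence $\mathcal G'$ has sums: over a letterless formula take the exact object, and otherwise take the previous sum.

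We check that $\mathcal G'$ is closed under the operations of index $k\ge i$. Only units and products of the exact objects over $\bot,\top$ need attention.

*Case $i=1$.* The exact presheaf over $Y\in\{\bot,\top\}$ is represented by $(Y,Y)$. So both units are exact, and Day convolution preserves exactness of these objects. Apart from products with the unit, the only remaining case is $\top\vee\top$ with $1\notin\Sigma$. Rule (Γ4) identifies the generators of two copies of the presheaf represented by $(\top,\top)$. The result is exact.

*Case $i=2$.* The unit is represented by $(\top,\top)$ and is exact. Only $\bot\wedge\bot$ remains. The exact presheaf over $\bot$ is presented by

$$t=(\top,\bot)\longleftarrow(\bot,\bot)\longrightarrow(\bot,\top)=b.$$

Apply (Γ4) or (Γ5) to two copies of this diagram, omitting the redundant new vertices $t,b$. Up to isomorphism of labels, the result is a connected diagram with one vertex $(\top,\bot)$, one vertex $(\bot,\top)$, and all other vertices $(\bot,\bot)$. It again presents the exact presheaf. Lemma 4 then supplies index 1 on $\mathcal G'$.

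In both cases $\delta$ and $\mu$ are invertible in $\mathcal G'$, by unique lifting. Steps 4 and 5 of Theorem 6 now apply. For letterless $Y$, the map $\pi$ is bijective by the definition of $\mathcal G'$.

So the cut formula holds in $\mathcal D$, with $E_j$ computed in $\mathcal D$ and with one change. For letterless $Y$, the vertices of $\Gamma_i(Y)$ are $t$, $b$ and the pairs $(A,B)\in\{\bot,\top\}^2$ that admit an arrow $A\otimes_iB\to Y$. The edges are all pairs of arrows between them. The algorithm of §4 applies unchanged. ∎

**Example.** Take $\Sigma$ arbitrary, and put $W=(x\vee\top)\wedge\bot$ and $Y=W\vee\top$. The maps $\kappa$ and $\mu$ give an arrow

$$g:Y\to(x\vee\top)\vee\top\to x\vee\top.$$

Let $v:W\to Y$ be the insertion. Then the two arrows

$$\rho\,(1\wedge\kappa),\quad v\,(g\wedge1)\ :\ Y\wedge\bot\to Y$$

are different in $\mathcal D$.

Indeed, $\Gamma_2(Y)$ consists of $t$, $b$ and one copy of $\Gamma_2(W)$. The first arrow is represented at $b$, and the second in that copy. The only edge at $b$ comes from the vertex $(W,\top)$. The set at that vertex is empty, because evaluation in $\{\bot<\top\}$ shows that $\mathcal D(Y,W)=\emptyset$. The two representatives are therefore not identified.

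So the purity hypothesis in [DP] cannot simply be deleted, even for formulas with a single occurrence of a letter.

**Scope.** No complexity bound is claimed for the algorithm. For $\mathcal D$ with $n\ge3$ we have proved Theorem B only. For $\mathcal F$, both theorems hold for every $n$ and $\Sigma$.
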